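# Cylinder decompositions, Dehn invariants and adjoint degrees of polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-cylinder is an affine copy of a product of $k$ polytopes of positive dimension. A polytope built from $k$-cylinders has adjoint degree drop at least $k-1$. We prove converses in every dimension. A convex polytope is a signed sum of $k$-cylinders if and only if $k-1$ Dehn invariants, formed from the canonical forms of its vertex cones, vanish. For rational polytopes this happens exactly when the drop is at least $k-1$. For irrational polytopes of dimension at least five, the Dehn invariants can be a further obstruction. For $k=2$ neither signs nor rationality are needed: a polytope has positive drop if and only if it can be cut into products. In particular, every centrally symmetric polytope of even dimension can be cut into products, and a 3-polytope can be cut into prisms if and only if its difference body is a zonotope.

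## 1. Introduction

Let $P\subset\mathbb R^d$ be a convex $d$-polytope with $m$ facets. Its *canonical form* is the rational function

$$\Omega(P;x)=d!\operatorname{vol}(P-x)^\circ=\frac{\operatorname{adj}_P(x)}{\prod_F L_F(x)},$$

where the $L_F$ are the facet linear forms. It originates in positive geometry [1]. Its numerator, the *adjoint*, goes back to Wachspress [17] and Warren [18] and has degree at most $m-d-1$. Baumbach, Freyer, Weigert and Winter [3] named the shortfall the *degree drop*:

$$\operatorname{drop}(P)=m-d-1-\deg\operatorname{adj}_P=-d-1-\deg\Omega(P).$$

Their central problem is to describe the polytopes of a given drop geometrically [3, Question 3.3]. They solve it for $d\le3$ and for the maximal drop $d-1$.

In this article we show that the drop measures how far a polytope can be broken into products. A *$k$-cylinder* is the image of a product of $k$ polytopes of positive dimension under an invertible affine map. We call $P$ a *signed sum* of $k$-cylinders if its indicator function is, almost everywhere, an integer combination of indicator functions of $k$-cylinders. A *dissection* is a decomposition into finitely many polytopes with disjoint interiors, not necessarily face-to-face.

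**Example 1.1.** A $k$-cylinder has drop at least $k-1$ [3, Theorem 3.5]. Since $\Omega$ is a valuation, the same holds for every signed sum of $k$-cylinders. For $k=d$ there is a converse: the polytopes of drop $d-1$ are the zonotopes [3, Theorem 4.5], and these can be dissected into parallelepipeds [16].

But a drop also occurs where no product is in sight. Every centrally symmetric polytope of even dimension has positive drop [3, Theorem 3.5]. This includes the 4-dimensional crosspolytope, all of whose facets are simplices. Are products responsible here as well?

A general converse faces two obstacles:

(i) The drop is defined by equations over $\mathbb R$, whereas cutting and pasting is only linear over $\mathbb Q$. Already for rectangles, Dehn [6] found an obstruction that the area does not detect.

(ii) The pieces have to stay where they are. Modulo translations, cylinders are well understood through the work of Hadwiger [8], Jessen and Thorup [10], and Sah [15]. That theory cannot see the drop: the 24-cell has drop 1, yet it is translation scissors congruent to a cube [3, Remark 4.10].

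To deal with (i), let $T_vP$ be the tangent cone at the vertex $v$, with apex at the origin. We define the *Dehn invariants*

$$D_j(P):=\sum_{v}\underbrace{v\otimes\cdots\otimes v}_{j}\otimes\,\Omega(T_vP),$$

where all tensor products are taken over $\mathbb Q$. They form a complete set of obstructions.

**Theorem 1.2.** *Let $P$ be a convex $d$-polytope and $1\le k\le d$.*

*(i) $P$ is a signed sum of $k$-cylinders if and only if $D_1(P)=\dots=D_{k-1}(P)=0$.*

*(ii) If $P$ has rational vertices, or if $k\in\{1,2,d\}$, then $P$ is a signed sum of $k$-cylinders if and only if $\operatorname{drop}(P)\ge k-1$.*

*(iii) Whenever $3\le k\le d-2$, some $d$-polytope of drop at least $k-1$ is not a signed sum of $k$-cylinders.*

Thus for a rational polytope, $\operatorname{drop}(P)+1$ is the largest $k$ for which $P$ is a signed sum of $k$-cylinders. For $k=2$ we can remove the signs.

**Theorem 1.3.** *A convex polytope has positive drop if and only if it can be dissected into 2-cylinders.*

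So the crosspolytope of Example 1.1 can indeed be cut into products. For $3\le k\le d-1$ we prove only the signed statement (see Question 6.5).

The closest earlier results that we know of, besides [3] and [16], are planar. They are the criteria of Kannan and Soroker [11] and Kenyon [12] for tiling polygons by parallelograms, and the description of polynomial valuations on polygons by Khovanskii, Kiritchenko and Timorin [13]. Two of our tools are classical: the study of scissors congruence groups through dilations [8, 10, 15], and the description of polytopes by their flags of faces [7].

### 1.1. Overview of the paper

In Section 2 we introduce chains and collect three elementary decompositions. In Section 3 we compare the Dehn invariants with the drop.

Section 4 deals with obstacle (ii). If the facets of a chain decompose into cylinders, then the obstruction to decomposing the chain itself is homogeneous under dilation (Theorem 4.1). In Section 5 we deduce Theorem 1.2.

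In Section 6 we prove Theorem 1.3 by reducing it to a recoloring problem in one dimension less. The elementary solution of that problem is in Appendix A.

## 2. Chains and cylinders

All polytopes are convex. We write $A\times B$ for the Minkowski sum of polytopes with independent direction spaces, and $I_t$ for the segment from $0$ to $t$. A *prism* is a polytope $A\times I_t$.

A *chain* in an affine flat $G$ is an integer combination of indicator functions $[P]$ of polytopes in $G$, taken modulo null sets of $G$. Chains form a group $\mathcal C(G)$, and $\times$ extends bilinearly to them. We write $\tau_t$ for translation by $t$, and $\delta_n$ for dilation by the factor $n$.

A product of $j$ simplices of positive dimension has *excess* equal to its dimension minus $j$. For $r\ge0$, let $\mathcal Z^r(G)$ be the group generated by the full-dimensional products of simplices of excess at most $r$. Triangulating the factors of a cylinder shows that

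$$\mathcal Z^{d-k}(\mathbb R^d)=\{\text{signed sums of $k$-cylinders}\}.$$

We have $\mathcal Z^r(G)=\mathcal C(G)$ if $\dim G\le r+1$. Multiplication with a parallelepiped preserves $\mathcal Z^r$.

Let $H\subset G$ be a hyperplane with a chosen positive side. The *facet chain* $\partial_HX\in\mathcal C(H)$ is the value of $X$ just on the negative side of $H$ minus its value just on the positive side. Thus $\partial_H[P]=\pm[F]$ if $H$ is spanned by a facet $F$ of $P$, and $\partial_H[P]=0$ otherwise. In positive dimension, a chain is zero if all its facet chains are. Iterating the operators $\partial_H$ gives the *face chains* of $X$.

Passing to a facet does not increase the excess. So $\partial_H$ preserves $\mathcal Z^r$, and $\mathcal Z^r(G)$ is contained in

$$\mathcal B^r(G):=\{X\in\mathcal C(G)\mid \partial_HX\in\mathcal Z^r(H)\text{ for all }H\}.$$

**Lemma 2.1.** *If $X\in\mathcal B^r(G)$ and $t$ is parallel to $G$, then $\tau_tX-X\in\mathcal Z^r(G)$.*

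*Proof.* The polytope $P+I_t$ consists of $P$ and the prisms over the facets that face $t$. It also consists of $P+t$ and the prisms over the facets that face $-t$. By linearity,

$$\tau_tX-X=\sum_H\partial_HX\times[I_t],$$

where $H$ runs over the hyperplanes transversal to $t$, with $t$ pointing to the positive side. ∎

**Lemma 2.2.** *(i) If $A$ is a $k$-cylinder and $f\le g$ are distinct affine functions on $A$, then $\{(y,s)\mid y\in A,\ f(y)\le s\le g(y)\}$ can be dissected into $k$-cylinders.*

*(ii) $\mathcal B^r(\mathbb R^d)\subseteq\mathcal Z^{r+1}(\mathbb R^d)$ for $d\ge r+2$.*

*Proof.* For (i), write $A=A_1\times\dots\times A_k$ and $g-f=h_1+\dots+h_k$, where $h_i$ is a non-negative affine function on $A_i$. Consider the layer between $f+h_1+\dots+h_{i-1}$ and $f+h_1+\dots+h_i$. After a shear, it is the product of $\{(y_i,s)\mid y_i\in A_i,\ 0\le s\le h_i(y_i)\}$ with the other $k-1$ factors.

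For (ii), write each non-vertical facet chain of $X$ as a signed sum of $(d-1-r)$-cylinders. Choose a horizontal hyperplane below all of them. Then $X$ is the corresponding signed sum of the regions between these cylinders and that hyperplane. Now apply (i). ∎

Let $Q^w$ denote the face of $Q$ that maximizes $\langle w,\cdot\rangle$. We recall the coherent mixed subdivisions of [9]. Given polytopes $Q_i$ and vectors $w_i$, the polytopes $\sum_iQ_i^{\,w-w_i}$, for $w\in\mathbb R^d$, subdivide $\sum_iQ_i$. For generic $w_i$, the summands of each cell have independent direction spaces.

**Lemma 2.3.** *Suppose that the $w_i$ belonging to full-dimensional $Q_i$ are distinct. Then a full-dimensional sum $\sum_iQ_i$ can be dissected into 2-cylinders and the polytopes $\sum_iQ_i^{\,w_j-w_i}$, one for each full-dimensional $Q_j$.*

*Proof.* Every other cell is a sum of lower-dimensional polytopes. A generic mixed subdivision cuts it into products with at least two factors of positive dimension. ∎

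Take $Q_1=\dots=Q_N=P$ and $w_i=iu$ with $u\ne0$. Then $NP$ is dissected into 2-cylinders and the polytopes

$$P+(j-1)P^u+(N-j)P^{-u},\qquad j=1,\dots,N.\tag{2.1}$$

For a simplex $\Delta$ and generic $u$, this gives Hadwiger's dissection [8] of $N\Delta$ into 2-cylinders and $N$ translates of $\Delta$. The translates are lined up along an edge, which we may choose freely.

## 3. The canonical form and its Dehn invariants

The volume formula defines $\Omega$ also for unbounded polyhedra. We use the following standard properties (see [3, Section 2 and Appendices A–C]). The form $\Omega$ is additive under dissections, so it extends to signed sums. It is multiplicative on Cartesian products, and affinely covariant up to a constant factor. It vanishes on polyhedra that contain a line. Its residue along a facet is the canonical form of that facet.

Let $\mathcal S$ be the real span of the fractions $1/(\ell_1\cdots\ell_d)$, where $\ell_1,\dots,\ell_d$ are independent linear forms. It contains the canonical forms of all cones with apex at the origin. The germ of a chain $X$ at a point $v$ is a signed sum of cones $T_vX$. The form $\Omega(T_vX)\in\mathcal S$ vanishes for all but finitely many $v$. So the invariants $D_j(X)$, $j\ge0$, are defined for all chains, and we set

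$$\operatorname{ord}(X):=\min\{j\mid D_j(X)\neq0\},$$

with $\min\varnothing=\infty$.

A *$\mathbb Q$-polynomial* of degree less than $k$ is a rational combination of products of fewer than $k$ additive maps $\mathbb R^d\to\mathbb Q$. Additive maps separate tensors over $\mathbb Q$. Hence $\operatorname{ord}(X)\ge k$ if and only if

$$\sum_vf(v)\,\Omega(T_vX)=0\tag{3.1}$$

for all $\mathbb Q$-polynomials $f$ of degree less than $k$. In particular, the order is affinely invariant.

The drop obeys the same criterion over $\mathbb R$. This is a direct consequence of a theorem of Brion and Vergne [5, Theorem 1], which states that the map $\operatorname{Sym}(\mathbb R^d)\otimes_{\mathbb R}\mathcal S\to\mathbb R(x)$, $p\otimes\omega\mapsto p(\partial)\omega$, is injective.

**Lemma 3.1.** *A polytope $P$ has $\operatorname{drop}(P)\ge k-1$ if and only if (3.1) holds for $X=[P]$ and all real polynomials $f$ of degree less than $k$.*

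*Proof.* Cutting $(P-x)^\circ$ into the pyramids over its facets gives $\Omega(P;x)=\sum_v\Omega(T_vP;x-v)$. The expansion at infinity is therefore

$$\Omega(P)=\sum_{j\ge0}\frac{(-1)^j}{j!}\sum_v\partial_v^{\,j}\,\Omega(T_vP),$$

and its $j$-th term is homogeneous of degree $-d-j$. So $\operatorname{drop}(P)\ge k-1$ if and only if the terms with $j<k$ vanish. By the theorem of Brion and Vergne, the $j$-th term vanishes if and only if $\sum_vv^j\otimes_{\mathbb R}\Omega(T_vP)=0$. ∎

Since the drop is non-negative, $D_0$ vanishes on all chains in positive dimension.

For a linear hyperplane $H$ with unit normal $u$, put $\operatorname{Res}_H\omega:=(-\langle u,x\rangle\,\omega)|_H$. Taking $u$ to point to the positive side, the residue property reads

$$\operatorname{Res}_H\Omega(T_vX)=\Omega(T_v\,\partial_{v+H}X).\tag{3.2}$$

Iterating along a complete flag of subspaces gives a linear functional on $\mathcal S$, called an *iterated residue*. It takes values in $\{0,\pm1\}$ on the forms $\Omega(T_vP)$. An element of $\mathcal S$ without residues has no poles and negative degree, so it is zero. By induction, the iterated residues separate the elements of $\mathcal S$.

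**Lemma 3.2.** *(i) If $\Omega(T_vX)=0$ for all $v$, then $X=0$.*

*(ii) A signed sum of $k$-cylinders has order at least $k$.*

*(iii) If $F$ is a facet of a polytope $P$, then $\operatorname{ord}(F)\ge\operatorname{ord}(P)-1$.*

*(iv) $\operatorname{ord}(P)\le\operatorname{drop}(P)+1$. Equality holds if $P$ has rational vertices. Moreover, $\operatorname{drop}(P)\ge1$ implies $\operatorname{ord}(P)\ge2$.*

*Proof.* For (i), the hypothesis passes to all facet chains by (3.2). They vanish by induction on the dimension, and so does $X$.

For (ii), consider a Cartesian product $A_1\times\dots\times A_k$. At a vertex $v=(v_1,\dots,v_k)$ the cone form is $\prod_i\Omega(T_{v_i}A_i)$. A product of fewer than $k$ additive maps expands into terms each of which is independent of some $v_i$. Summing such a term over $v_i$ produces the factor $D_0(A_i)=0$.

For (iii), let $H$ be the direction space of $F$ and let $F'$ be the opposite face. Choose an additive map $\alpha\colon\mathbb R^d\to\mathbb Q$ that vanishes on $H$ and has $\alpha(F)\ne\alpha(F')$. Let $f$ be a $\mathbb Q$-polynomial of degree less than $\operatorname{ord}(P)-1$. Apply (3.1) to $(\alpha-\alpha(F'))f$ and take $\operatorname{Res}_H$. Only the vertices of $F$ contribute, and we obtain $\sum_vf(v)\Omega(T_vF)=0$.

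For (iv), a tensor that vanishes over $\mathbb Q$ vanishes over $\mathbb R$. So Lemma 3.1 gives the inequality. On $\mathbb Q^d$ every $\mathbb Q$-polynomial agrees with an ordinary polynomial, which gives equality for rational $P$.

Finally, let $\operatorname{drop}(P)\ge1$. By Lemma 3.1, every iterated residue $\rho$ satisfies $\sum_v\rho(\Omega(T_vP))\,v=0$. This relation has integer coefficients, so it survives any additive map $\alpha$. Hence all iterated residues of $\sum_v\alpha(v)\Omega(T_vP)$ vanish, and $D_1(P)=0$. ∎

## 4. Dilations

Fix $r\ge0$. In this section $\equiv$ denotes congruence modulo $\mathcal Z^r$. The quotient $\mathcal B^r/\mathcal Z^r$ measures the failure of a decomposition of the facets to extend to the interior. We show that it is concentrated in a single weight.

**Theorem 4.1.** *If $d\ge r+2$ and $X\in\mathcal B^r(\mathbb R^d)$, then $\delta_nX\equiv n^{d-r-1}X$ for all integers $n\ge1$.*

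### 4.1. Homogeneous chains

Let $U$ be a linear subspace of dimension at least $r+2$, and put $w=\dim U-r-1\ge1$. We call $A\in\mathcal B^r(U)$ *homogeneous* if $\delta_nA\equiv n^wA$ for all $n\ge1$. The homogeneous chains form a group that contains $\mathcal Z^r(U)$. Let $\Gamma(U)$ be the quotient by $\mathcal Z^r(U)$. By Lemma 2.1, translations act trivially on it.

**Observation 4.2.** $\Gamma(U)$ is torsion-free. Indeed, $nA\equiv0$ implies $\delta_nA\equiv n^wA\equiv0$, and $\delta_n^{-1}$ preserves $\mathcal Z^r(U)$.

We need two sources of homogeneous chains.

**Lemma 4.3.** *Let $A\subset U$ be a full-dimensional product of simplices of excess $r+1$, all of whose factors have dimension at least two. Then $[A]$ is homogeneous.*

*Proof.* The facets of $A$ have excess $r$, so $[A]\in\mathcal B^r(U)$. There are $w$ factors. Applying Hadwiger's dissection to each of them cuts $nA$ into $n^w$ translates of $A$ and some $(w+1)$-cylinders. The latter lie in $\mathcal Z^r(U)$, and the translates are congruent to $[A]$ by Lemma 2.1. ∎

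**Lemma 4.4.** *Let $A$ be homogeneous in $U$, and let $g,g'\notin U$ with $g-g'\in U$. Then*

$$A':=A\times[I_g]-A\times[I_{g'}]$$

*is homogeneous in $U+\mathbb Rg$.*

*Proof.* The only facet chain of $A'$ parallel to $U$ that can be non-zero is $\pm(\tau_gA-\tau_{g'}A)$. It lies in $\mathcal Z^r$ by Lemma 2.1. Every other facet chain is a signed sum of prisms over facet chains of $A$. Hence $A'\in\mathcal B^r$.

Using $\tau_{jg'}A\equiv\tau_{jg}A$ in the flat $U+jg$, and then Lemma 2.1 for $A'$, we find

$$\begin{aligned}
\delta_nA'&\equiv n^w\big(A\times[I_{ng}]-A\times[I_{ng'}]\big)\\
&=n^w\sum_{j=0}^{n-1}\big(\tau_{jg}A\times[I_g]-\tau_{jg'}A\times[I_{g'}]\big)\\
&\equiv n^w\sum_{j=0}^{n-1}\tau_{jg}A'\equiv n^{w+1}A'.\qquad\blacksquare
\end{aligned}$$

### 4.2. Proof of Theorem 4.1

For $r+2\le i\le d$, let $\mathcal F_i$ be the group generated by $\mathcal Z^r(\mathbb R^d)$ and all chains $A\times[\Pi]$ of the following kind: $A$ is homogeneous in a subspace $U$ with $\dim U\ge i$, and $\Pi$ is a parallelepiped whose direction space is complementary to $U$.

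The elements of $\mathcal F_d$ are homogeneous. Every product of simplices of excess $r+1$ is the product of a polytope as in Lemma 4.3 with a parallelepiped. So Lemma 2.2 gives $\mathcal B^r\subseteq\mathcal Z^{r+1}\subseteq\mathcal F_{r+2}$. It therefore suffices to show that

$$\mathcal B^r\cap\mathcal F_i\subseteq\mathcal F_{i+1}\qquad\text{for }i<d.$$

Let $X\in\mathcal B^r\cap\mathcal F_i$.

*Step 1: straightening.* For each $i$-dimensional subspace $U$ fix a linear complement $U'$. Consider a generator $A\times[\Pi]$ with $A$ in $U$ and $\Pi=p+I_{g_1}+\dots+I_{g_{d-i}}$. We project $p,g_1,\dots,g_{d-i}$ to $U'$ along $U$, one at a time. Replacing $p$ changes the generator by an element of $\mathcal Z^r$, by Lemma 2.1. Replacing some $g_j$ changes it by $A'\times[\Pi']$, where $A'$ is as in Lemma 4.4 and $\Pi'$ is spanned by the remaining edges. This is an element of $\mathcal F_{i+1}$. Hence we can write

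$$X=Y+\sum_UX_U,\qquad Y\in\mathcal F_{i+1},\qquad X_U=\sum_jA_j\times[\Pi_j],$$

where the first sum runs over finitely many $i$-dimensional subspaces. In $X_U$, each $A_j$ is homogeneous in $U$ and each $\Pi_j$ lies in $U'$.

*Step 2: reading off $X_U$.* Fix $U$ and a complete flag of affine flats $G=(U'\supset\dots\supset G_1\supset G_0)$, with chosen positive sides. Let $\partial$ be the operator that takes face chains along $\mathbb R^d\supset\dots\supset U+G_1\supset U+G_0$. Since $X\in\mathcal B^r$ and $i<d$, we have $\partial X\in\mathcal Z^r$.

Now consider a generator $A\times[\Pi]$ with $A$ in a subspace $W$. A non-zero facet chain of it is either the product of a facet chain of $A$ with $\Pi$, and then lies in $\mathcal Z^r$, or it is $\pm A\times[F]$ for a facet $F$ of $\Pi$. By induction, its face chain in a flat lies in $\mathcal Z^r$ unless the direction space of that flat contains $W$.

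If $\dim W\ge i$ and $W\ne U$, then $U$ does not contain $W$. So $\partial Y$, and $\partial X_W$ for $W\ne U$, lie in $\mathcal Z^r$. Consequently $\partial X_U\in\mathcal Z^r$. Let $\varepsilon_G(\Pi_j)\in\{0,\pm1\}$ be the face chain of $[\Pi_j]$ along $G$. We have shown that

$$\sum_j\varepsilon_G(\Pi_j)\,A_j=0\quad\text{in }\Gamma(U),\text{ for every flag }G.$$

*Step 3: cancellation.* A chain is determined by its face chains along complete flags. So the maps $\varepsilon_G$ define an injection $\mathcal Z^0(U')\to\bigoplus_G\mathbb Z$. By Observation 4.2, it remains injective after tensoring with $\Gamma(U)$. Step 2 thus gives

$$\sum_jA_j\otimes[\Pi_j]=0\quad\text{in }\Gamma(U)\otimes\mathcal Z^0(U').$$

The product $\times$ induces a homomorphism from this tensor product to $\mathcal C(\mathbb R^d)/\mathcal Z^r(\mathbb R^d)$. Hence $X_U\in\mathcal Z^r$ for every $U$, and $X\in\mathcal F_{i+1}$. ∎

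## 5. Signed decompositions

A chain in $\mathcal B^{d-k}$ has weight $k-1$ by Theorem 4.1. If its order is at least $k$, then its vertices carry only higher weights. We play these two facts against each other.

**Theorem 5.1.** *Let $2\le k\le d$ and $r=d-k$. A chain $X\in\mathcal C(\mathbb R^d)$ lies in $\mathcal Z^r$ if and only if $X\in\mathcal B^r$ and $\operatorname{ord}(X)\ge k$.*

*Proof.* Necessity is Lemma 3.2 (ii). For sufficiency, consider

$$\Phi(X):=\sum_vz^v\otimes\Omega(T_vX)\in\mathbb Q[\mathbb R^d]\otimes_{\mathbb Q}\mathcal S,$$

where $z^v$ denotes the element $v$ in the group ring. By Lemma 3.2 (i), $\Phi$ is injective. It turns $\tau_t$ into multiplication by $z^t$. Since dilations do not change tangent cones, it turns $\delta_2$ into the substitution $\delta\colon z^v\mapsto z^{2v}$.

Let $\Lambda$ be the group generated by the finitely many $v$ that occur in $\Phi(X)$. Let $E$ be the $\mathbb Q$-span of their cone forms. Then $R=\mathbb Q[\Lambda]$ is a Laurent polynomial ring, and $\Phi(X)$ lies in the finitely generated free module $L=R\otimes E$. Let $J\subset R$ be the ideal generated by the elements $z^v-1$.

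A Laurent polynomial $\sum c_vz^v$ lies in $J^k$ if and only if $\sum c_vf(v)=0$ for all polynomials $f$ of degree less than $k$ in the coordinates of $\Lambda$. These coordinates extend to additive maps $\mathbb R^d\to\mathbb Q$. So (3.1) gives $\Phi(X)\in J^kL$.

From $z^{2v}-1\equiv2(z^v-1)\pmod{J^2}$ we get $(\delta-2^j)J^j\subseteq J^{j+1}$. Hence, for $N>k$,

$$X_N:=\prod_{j=k}^{N-1}(\delta_2-2^j)\,X\qquad\text{satisfies}\qquad\Phi(X_N)\in J^NL.$$

Let $M\subseteq L$ be the submodule generated by $\Phi(\delta_2^{\,j}X)$ for all $j\ge0$. By the Artin–Rees lemma [2, Chapter 10], we have $M\cap J^NL\subseteq JM$ for large $N$. Thus $\Phi(X_N)\in JM$.

By injectivity of $\Phi$, a non-zero multiple of $X_N$ is then an integer combination of chains $\tau_tY-Y$, where each $Y$ is a translate of a dilate of $X$. These chains lie in $\mathcal Z^r$ by Lemma 2.1.

On the other hand, Theorem 4.1 gives

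$$X_N\equiv\prod_{j=k}^{N-1}(2^{k-1}-2^j)\,X\pmod{\mathcal Z^r},$$

and the coefficient is non-zero. So $X$ is a torsion element of $\Gamma(\mathbb R^d)$. By Observation 4.2 it lies in $\mathcal Z^r$. ∎

**Remark 5.2.** By induction on the dimension, Theorem 5.1 also covers non-convex polytopes. A chain lies in $\mathcal Z^r$ if and only if it and all its face chains $Y$ satisfy $\operatorname{ord}(Y)\ge\dim Y-r$, where $\dim Y$ is the dimension of the ambient flat. For convex polytopes the conditions on the faces are automatic, as we see next.

### 5.1. Proof of Theorem 1.2 (i) and (ii)

Since $D_0(P)=0$, the condition in (i) says that $\operatorname{ord}(P)\ge k$. It is necessary by Lemma 3.2 (ii).

For sufficiency we use induction on $k$, the case $k=1$ being trivial. By Lemma 3.2 (iii), every facet has order at least $k-1$. By induction it is a signed sum of $(k-1)$-cylinders. Thus $[P]\in\mathcal B^{d-k}$, and Theorem 5.1 applies.

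Part (ii) follows from (i) and Lemma 3.2 (iv). The case $k=d$ is contained in Example 1.1. ∎

A product of $k$ simplices has $d+k$ facets and a constant adjoint. Baumbach and Winter [4] showed that, up to affine equivalence, products of simplices are the only polytopes with a constant adjoint. Theorem 1.2 says that they account for the drop of every rational polytope, term by term:

**Corollary 5.3.** *If $P$ is rational and $k=\operatorname{drop}(P)+1$, then $\Omega(P)$ is a signed sum of canonical forms of products of $k$ simplices. Each summand is a constant divided by $d+k$ affine linear forms, and has the same degree as $\Omega(P)$.*

### 5.2. Irrational polytopes

We now prove Theorem 1.2 (iii). The construction hides in a polytope two rectangles that have equal area but are inequivalent in the sense of Dehn [6].

Let $p,q\ge2$ and $d=p+q+1$. For $y\in\mathbb R^p$ and $z\in\mathbb R^q$ put $\lambda=\sum_iy_i$ and $\mu=\sum_iz_i$. Fix $a,b,a',b'\in(0,3)$ and a large number $h$. Let $P$ consist of all $(y,z,s)\in[0,3]^p\times[0,3]^q\times\mathbb R$ with

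$$\max(a-\lambda,0)+\max(b-\mu,0)\;\le\;s\;\le\;h-\max(a',\lambda)-\max(b',\mu).$$

**Proposition 5.4.** *If $a=b=\sqrt2$, $a'=1$ and $b'=2$, then $\operatorname{drop}(P)\ge2$ and $D_2(P)\ne0$.*

*Proof.* The four upper facets and the four lower facets have the same linear parts $\ell\in\{0,-\lambda,-\mu,-\lambda-\mu\}$. Write $s=\varphi_\ell$ and $s=\psi_\ell$ for their equations, and $R_\ell$ and $R'_\ell$ for their vertical projections. Up to a polyhedron that contains a line, $P$ is the sum of the half-infinite prisms below the upper facets and above the lower facets. Therefore

$$\Omega(P)=\sum_\ell\Big(\frac{\Omega(R_\ell)}{\varphi_\ell-s}+\frac{\Omega(R'_\ell)}{s-\psi_\ell}\Big).$$

Let $K_a=\{y\in[0,3]^p\mid\lambda\le a\}$ be the corner simplex. Its canonical form has leading term $a\,\omega(y)$, where $\omega$ has degree $-p-1$ and does not depend on $a$. The cube has positive drop, so the complement of $K_a$ in the cube has leading term $-a\,\omega(y)$. The same holds in $z$, with a function $\omega'$ of degree $-q-1$.

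Each $R_\ell$ and each $R'_\ell$ is a product of two such corners or complements. A factor is a corner for $R_\ell$ exactly when it is a complement for $R'_\ell$. So the part of $\Omega(P)$ of degree $-d-2$ is

$$\sum_\ell\pm\,(a'b'-ab)\,\frac{\omega(y)\,\omega'(z)}{\ell-s}=0,$$

and there are no terms of higher degree. Hence $\operatorname{drop}(P)\ge2$.

Next, choose an additive map $\alpha\colon\mathbb R\to\mathbb Q$ with $\alpha(1)=1$ and $\alpha(\sqrt2)=0$. Let $f=\alpha(y_1)\alpha(z_1)$. Take the iterated residue of $\sum_vf(v)\Omega(T_vP)$ along the successive equations

$$s=0,\quad\lambda=0,\quad y_p=0,\ \dots,\ y_2=0,\quad\mu=0,\quad z_q=0,\ \dots,\ z_2=0.$$

By (3.2), a vertex contributes only if it ends a flag of faces with these directions. Such vertices are $(y,z)=(a'e_i,b'e_j)$ on the horizontal upper facet and $(y,z)=(ae_i,be_j)$ on the horizontal lower facet, with $i,j\in\{1,2\}$. The function $f$ vanishes on all of them except $(a'e_1,b'e_1)$, where it equals $2$. So the residue is $\pm2$, and $D_2(P)\ne0$. ∎

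By Lemma 3.2 (ii), $[P]\notin\mathcal Z^{d-3}$. For $k\ge3$, the product $P\times[0,1]^{k-3}$ has drop at least $k-1$ [3, Theorem 3.5]. It has $P$ as a face, so it does not lie in $\mathcal Z^{d-3}$ either. That is, it is not a signed sum of $k$-cylinders. Its dimension can be any number that is at least $k+2$. This completes the proof of Theorem 1.2.

One value of $k$ is covered by neither (ii) nor (iii):

**Question 5.5.** For $d\ge4$, can an irrational $d$-polytope of drop $d-2$ have $D_{d-2}\ne0$?

## 6. Dissections

We turn to Theorem 1.3. One direction is in Example 1.1, and so is the case $d=2$. From now on let $d\ge3$ and $\operatorname{drop}(P)>0$. By Theorem 1.2, $P$ is a signed sum of 2-cylinders. We first remove the signs for an elongation of $P$, and then reduce the general case to this one.

### 6.1. Elongated polytopes

A *coloring* of an $n$-polytope $S$ is a function that is constant on the cells of some dissection of $S$. It takes values in an infinite set of colors, and we ignore null sets. A *move* selects a monochromatic 2-cylinder in $S$ and repaints it in one new color.

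**Lemma 6.1.** *Let $n\ge2$, and let $c,c'$ be colorings of $S$. Suppose that for each color $\ell$, the chain $[c=\ell]-[c'=\ell]$ is a signed sum of 2-cylinders in $\mathbb R^n$. Then finitely many moves transform $c$ into $c'$.*

The proof is in Appendix A.

**Proposition 6.2.** *For every segment $E$ of positive length and all sufficiently large $h$, the polytope $P+hE$ can be dissected into 2-cylinders.*

*Proof.* We may assume that $E$ is the vertical unit segment. Let $\pi$ be the vertical projection, $S=\pi P$ and $n=d-1$. Write

$$P=\{(y,s)\mid y\in S,\ \psi(y)\le s\le\varphi(y)\}.$$

We regard the gradients $\nabla\varphi$ and $\nabla\psi$ as colorings of $S$.

They satisfy the hypothesis of Lemma 6.1. To see this, fix a slope $\ell$ and put $\beta(X)=\sum_H\pi(\partial_HX)$. Here $H$ runs over the hyperplanes of slope $\ell$, with the positive side above. Then $\beta[P]=[\nabla\varphi=\ell]-[\nabla\psi=\ell]$. Since $\beta$ is additive, it suffices to show that $\beta[A\times B]\in\mathcal Z^{n-2}$ for each 2-cylinder $A\times B$.

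After swapping $A$ and $B$ if necessary, the facets of slope $\ell$ are products of a facet of $A$ with $B$. If $\dim A\ge2$, they are 2-cylinders. If $A$ is a segment, they are two translates of $B$ that occur with opposite signs. Their difference lies in $\mathcal Z^{n-2}$ by Lemma 2.1, because every chain in $\mathbb R^n$ belongs to $\mathcal B^{n-2}$.

So a sequence of moves leads from $\nabla\varphi$ to $\nabla\psi$. We follow it with a decreasing sequence of piecewise affine functions on $S$, not necessarily continuous, starting from $\varphi$. Let $f$ be the current function, and suppose that the next move repaints the 2-cylinder $C$ from $\ell$ to $\ell'$.

First replace $f|_C$ by a single affine function of slope $\ell$ that lies below it. The region swept out is a union of prisms. Then replace this function by a still lower affine function of slope $\ell'$. The region swept out can be dissected into 2-cylinders by Lemma 2.2 (i).

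We end with a function $f^*\le\varphi$ whose gradient is $\nabla\psi$, and the region between $f^*$ and $\varphi$ is dissected into 2-cylinders. For large $h$ we have $f^*+h\ge\psi$. Then $P+hE$ consists of that region, raised by $h$, and the region between $\psi$ and $f^*+h$. The latter is a union of prisms. ∎

### 6.2. Proof of Theorem 1.3

**Lemma 6.3.** *There is a vector $u\ne0$ for which both $P^u$ and $P^{-u}$ have positive dimension.*

*Proof.* Suppose not. Since $d\ge3$, any two facet normals are joined by a path of non-zero vectors $u$ with $\dim P^u\ge1$, running through the normal cones of ridges. Along such a path $P^{-u}$ is a vertex, and therefore constant. So a single vertex $v$ equals $P^{-u_F}$ for all outer facet normals $u_F$. For any $x\in P\setminus\{v\}$ we get $\langle u_F,x-v\rangle>0$ for all $F$. This contradicts $\sum_F\operatorname{vol}(F)\,u_F=0$ for unit normals $u_F$. ∎

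Fix such a $u$, and fix edges $E_+\subseteq P^u$ and $E_-\subseteq P^{-u}$. By (2.1), the polytope $NP$ is dissected into 2-cylinders and the polytopes

$$P+(j-1)P^u+(N-j)P^{-u}.$$

Apply Lemma 2.3 to these three summands, of which only $P$ is full-dimensional. We can choose the vectors $w_i$ so that the one exceptional cell is a translate of $P+(j-1)E_+$. We can equally well make it a translate of $P+(N-j)E_-$.

One of the numbers $j-1$ and $N-j$ is at least $(N-1)/2$. So for large $N$, Proposition 6.2 dissects the exceptional cell for every $j$. Hence $NP$ can be dissected into 2-cylinders, and so can $P$. ∎

The following consequences no longer mention the canonical form.

**Corollary 6.4.** *(i) Every centrally symmetric polytope of positive even dimension can be dissected into 2-cylinders.*

*(ii) A 3-polytope $P$ can be dissected into prisms if and only if $P+(-P)$ is a zonotope.*

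*(iii) If two convex polytopes are translation scissors congruent and one can be dissected into 2-cylinders, then so can the other. In particular, every convex polytope that tiles $\mathbb R^d$, $d\ge2$, by translations has such a dissection.*

*Proof.* Combine Theorem 1.3 with three facts from [3]. A centrally symmetric polytope of even dimension has odd drop (Theorem 3.5). A 3-polytope has positive drop if and only if $P+(-P)$ is a zonotope (Theorem 6.4). Positivity of the drop is a translation scissors invariant (Corollary 4.4). Finally, a translational tile is translation scissors congruent to a cube [14]. ∎

Part (i) extends the classical tiling of centrally symmetric polygons by parallelograms. For instance, the 4-dimensional crosspolytope, the 24-cell and the 600-cell can each be cut into tetrahedral prisms and products of two triangles. By part (ii), the octahedron cannot be cut into prisms.

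Signs are thus unnecessary for $k=2$ and for $k=d$. We do not know whether they are needed in between.

**Question 6.5.** Let $3\le k\le d-1$. Can every convex $d$-polytope with $D_1=\dots=D_{k-1}=0$ be dissected into $k$-cylinders?

## Appendix A. Proof of the recoloring lemma

We prove Lemma 6.1. Moves are reversible, so they define an equivalence relation on colorings. Choose a color used by neither $c$ nor $c'$ and call it white. The plan is to reduce each coloring to small pieces on a white background, and to collect these pieces in one place where they can be cut and compared.

**Sliding.** Let $Q$ be a monochromatic polytope, and suppose that the rest of $Q+I_t\subseteq S$ is white. This rest consists of prisms over facets of $Q$, which are 2-cylinders because $n\ge2$. Paint them in the color of $Q$. The complement of $Q+t$ in $Q+I_t$ also consists of such prisms. Paint these white. In this way a piece can slide along any unobstructed polygonal path.

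**Two lists.** Choose face-to-face triangulations $\mathcal T$ and $\mathcal T'$ of $S$ whose simplices are monochromatic for $c$ and $c'$, respectively. By hypothesis, for each color there are 2-cylinders $C_i$ and $C'_i$ with

$$\sum_\sigma[\sigma]+\sum_i[C_i]=\sum_{\sigma'}[\sigma']+\sum_i[C'_i],$$

where $\sigma\in\mathcal T$ and $\sigma'\in\mathcal T'$ run over the simplices of that color. Give these cylinders the same color. Let $\mathcal L$ be the list of all colored polytopes on the left-hand sides, and $\mathcal L'$ the list of those on the right-hand sides.

Cut all of them along all of their facet hyperplanes. This turns $\mathcal L$ and $\mathcal L'$ into one and the same list of colored cells.

Let $D$ bound the diameters in both lists. Let $N$ be large and put $\varepsilon=D/N$. From now on there will be $O(N)$ pieces, each of diameter at most $\varepsilon$.

**Parking.** Fix a closed ball $W$ in the interior of some $\sigma_0\in\mathcal T$ and in the interior of some $\sigma_0'\in\mathcal T'$. The *spots* are the points of $10\varepsilon\mathbb Z^n$ in $W$ at distance at least $10\varepsilon$ from its boundary. Their number has order $N^n$, so vacant spots are always available. A piece is *parked* if it contains a spot. Different pieces are parked at different spots.

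Follow a moving piece by one of its points. The piece avoids a parked piece as long as this point is more than $2\varepsilon$ away from the spot in question. The balls of radius $3\varepsilon$ around the spots are disjoint and $n\ge2$. So any path can be rerouted inside $W$ around the occupied spots.

Suppose that $W$ is white apart from parked pieces. Then moves allow the following operations.

1. A piece can be transferred to any position at a vacant spot. So all ways of parking a given list of pieces, taken up to translation, are equivalent.
2. A 2-cylinder of diameter at most $\varepsilon$ and of any color can be created at a vacant spot.
3. A piece can be cut by a hyperplane and its two parts parked separately. To do so, first slide one part by $4\varepsilon$ along the normal, away from the other.

**Collecting the pieces.** We claim that $c$ is equivalent to a coloring that is white except for $N$ parked translates of $\sigma/N$ for each $\sigma\in\mathcal T$, each in the color of $\sigma$.

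Choose a spanning tree of the dual graph of $\mathcal T$, rooted at $\sigma_0$. The *gate* of $\sigma\ne\sigma_0$ is the facet that it shares with its parent. In each $\sigma$ choose an edge that is not contained in its gate (any edge for $\sigma_0$). Use Hadwiger's dissection to cut $\sigma$ into $N$ copies of $\sigma/N$ along this edge and some 2-cylinders. Paint all these cylinders white.

We now empty the simplices one after another, parents first, one copy at a time. Let $x_0,\dots,x_n$ be barycentric coordinates on $\sigma$, where $x_0$ and $x_1$ belong to the ends of the chosen edge. A translate of $\sigma/N$ inside $\sigma$ has the form $\{x_i\ge a_i\text{ for all }i\}$, with $a_i\ge0$ and $\sum a_i=1-1/N$. The $j$-th copy has

$$a=\Big(\frac{j-1}N,\frac{N-j}N,0,\dots,0\Big).$$

First slide it straight to $a=(0,0,1-1/N,0,\dots,0)$. On the way it satisfies $x_0\le j/N$ and $x_1\le(N-j+1)/N$. The first inequality separates it from the copies of larger index, and the second from those of smaller index.

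Next slide it straight to the position where all $a_i$ are equal. On the way it satisfies $x_0+x_1\le2/3+1/N$, whereas the copies on the edge satisfy $x_0+x_1\ge1-1/N$.

Finally, slide it along a fixed polygonal path from the centroid of $\sigma$ into $W$, and park it. We choose this path independently of $N$, inside the interiors of $\sigma$ and its ancestors and the relative interiors of their gates. The ancestors have already been emptied. The path has positive distance from the chosen edge of $\sigma$ and from all other simplices. So for large $N$, the only obstacles in any of these three stages are parked pieces, and those can be bypassed. This proves the claim.

**Conclusion.** By operation 2, we add $N$ copies of each $C_i/N$. So $c$ is equivalent to a parking of $N$ copies of the list $\mathcal L$, scaled by $1/N$. In the same way, $c'$ is equivalent to a parking of $N$ scaled copies of $\mathcal L'$. By operation 3, both can be cut into the same list of cells. By operation 1, they are equivalent. ∎
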